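\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{redrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\WCD}{\textsc{Weighted $\lambda$-Connectivity Deletion}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\rev}[1]{\overline{#1}}

\title{Edge deletions preserving vertex-connectivity:\\ a single-exponential algorithm and deterministic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \WCD{} we are given an edge-weighted $\lambda$-vertex-connected graph and seek a heaviest set of at most $k$ edges whose removal leaves it $\lambda$-vertex-connected. Gutin, Ramanujan, Reidl and Wahlstr\"om solved the case $\lambda=2$ in time $2^{O(k\log k)}n^{O(1)}$. They asked for a single-exponential algorithm, an extension to higher connectivity, a deterministic kernel, and a polynomial kernel for the weighted problem. We answer all four questions. Our main result is a deterministic algorithm running in time $\lambda^{O(k)}n^{O(1)}$ for all $\lambda\ge2$. For each fixed $\lambda$ this is optimal under the Exponential Time Hypothesis, up to the constant in the exponent. For each fixed $\lambda$ we also give deterministic kernels, with $O(k^3)$ vertices in the weighted case and $O(k)$ vertices in the unweighted case.
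\end{abstract}

\section{Introduction}

A basic task in network design is to remove redundant links from a network without losing a prescribed level of connectivity. Finding a smallest $2$-connected spanning subgraph already includes \textsc{Hamiltonian Cycle}, and such a subgraph is never smaller than its vertex set. The useful parameter is therefore the number $k$ of edges that are removed.

Following work of Bang-Jensen and Yeo~\cite{BY} on strong connectivity, Basavaraju et al.~\cite{BMRS} and Bang-Jensen et al.~\cite{BBK} studied the preservation of $\lambda$-edge-connectivity. For fixed $\lambda$ they obtained the running time $2^{O(k\log k)}n^{O(1)}$, also with weights, and \cite{BMRS} asks whether $c^kn^{O(1)}$ is possible.\footnote{The survey~\cite{survey} quotes the time $2^{O(k)}n^{O(1)}$ for this problem. The bound stated in~\cite{BMRS} is the one given here.} The paper~\cite{BBK} also handles vertex-connectivity in digraphs. We consider vertex-connectivity in undirected graphs.

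\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\WCD{} parameterized by $k$\\[3pt]
\emph{Input:} An integer $\lambda\ge2$, a $\lambda$-connected graph $G$, an integer $k\ge0$, weights $w:E(G)\to\mathbb R_{\ge0}$ and a target $w^*\ge0$.\\
\emph{Problem:} Can we delete at most $k$ edges of total weight at least $w^*$ and leave a $\lambda$-connected graph?}}
\medskip

Gutin, Ramanujan, Reidl and Wahlstr\"om~\cite{GRRW} solved the case $\lambda=2$ in time $2^{O(k\log k)}n^{O(1)}$. They asked whether this can be made single-exponential and whether it extends to larger $\lambda$. Later progress concerns the unweighted problem. The journal version of~\cite{GRRW} derives a non-uniform {\sf FPT} algorithm for every $\lambda$ from a meta-theorem of Lokshtanov et al.~\cite{LRSZ}. Bang-Jensen, Klinkby, Misra and Saurabh~\cite{BKMS} then gave a uniform algorithm with running time $2^{O(\lambda^2k^4\log k)}n^{O(1)}$. Our main result improves on all of these.

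\begin{theorem}\label{thm:main}
\WCD{} can be solved deterministically in time $\lambda^{O(k)}n^{O(1)}$, where the hidden constants are absolute.
\end{theorem}

A simple reduction shows that the dependence on $k$ is of the right order. Another one answers the question of~\cite{BMRS} for undirected graphs.

\begin{theorem}\label{thm:eth}
Fix $\lambda\ge2$. Unless the Exponential Time Hypothesis (ETH) fails, \WCD{} cannot be solved in time $2^{o(k)}n^{O(1)}$.
\end{theorem}

\begin{corollary}\label{cor:edge}
Let $\lambda\ge2$. In an edge-weighted $\lambda$-edge-connected multigraph with $m$ edges, a heaviest set of at most $k$ edges whose deletion preserves $\lambda$-edge-connectivity can be found in time $\lambda^{O(k)}m^{O(1)}$.
\end{corollary}

We also obtain kernels. As in the kernelization of~\cite{GRRW}, the \emph{unweighted} problem is the one with weights in $\{0,1\}$ and $w^*=k$, so edges of weight zero are undeletable. For $\lambda=2$, Gutin et al.\ gave a randomized kernel with $O(k^9)$ vertices for it. They left open both a deterministic kernel and a polynomial kernel for general weights.

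\begin{theorem}\label{thm:kernel}
Fix $\lambda\ge2$. \WCD{} with rational weights has a deterministic polynomial kernel with $O(k^3)$ vertices. The unweighted problem has a deterministic kernel with $O(k)$ vertices.
\end{theorem}

\paragraph{Our Methodology.}
We show that, after preprocessing, the optimal solution $S$ is almost greedy. If the edges are scanned from heavy to light, then $S$ declines only $O(\lambda^8k)$ edges that could be deleted at the moment they are scanned. It is enough to enumerate all such scans.

The proof examines the graph $G-S$, which the algorithm does not know. If $S$ declines too many edges, then many of them lie on one path through a \emph{tube}: a part of the graph between two minimum cuts of $G-S$ that $S$ does not touch. If these edges are pairwise compatible, we can trade $O(\lambda)$ edges of $S$ for heavier ones. Otherwise the tube contains a long ring-like stretch. We show that such a stretch always contains an irrelevant edge, which a local rule finds without knowing $S$.

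Several ingredients have precedents. Deleting many edges along one path of a flow, and finding irrelevant edges in cycle-like structures, go back to~\cite{BMRS}. Our ring-like stretches are relatives of the clean stretches of~\cite{GRRW} and the wheel decompositions of~\cite{BKMS}. Uncrossing setpairs into a laminar family is standard~\cite{FJ,FJW}. The weighted kernel treats tubes much like protrusions~\cite{meta}. Both kernels finish as in~\cite{GRRW}, by passing to the torso of a cut-covering set, but use the deterministic covering sets of Saranurak and Yingchareonthawornchai~\cite{SY} in place of those of Kratsch and Wahlstr\"om~\cite{KW}.

\paragraph{Further related work.}
In the opposite problem, one adds $k$ given links to reach connectivity $\lambda$. Korhonen and Thorup~\cite{KT} solve it in time $2^{O(k\log(k+\lambda))}n^{O(1)}$, and Koana and Kumabe~\cite{KK} give a single-exponential algorithm for $\lambda=2$. There the parameter counts the links that are kept, so these results do not apply to our problem. Other parameterizations of survivable network design are studied in~\cite{FML}.

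\section{Preliminaries}

\paragraph{Graphs.}
Graphs are simple and undirected unless stated otherwise. We write $V=V(G)$ and $n=|V|$. The set of ends of the edges in $F$ is $V(F)$, and $N(R)$ is the set of vertices outside $R$ with a neighbour in $R$. A graph is \emph{$\lambda$-connected} if it has more than $\lambda$ vertices and stays connected after the removal of any set of fewer than $\lambda$ vertices.

\paragraph{Mixed cuts.}
A \emph{setpair} $X=(A_X,B_X)$ is an ordered pair of disjoint subsets of $V$. It is a \emph{cut} if both sets are non-empty. Its \emph{reverse} is $\rev X=(B_X,A_X)$, and $Z_X=V\setminus(A_X\cup B_X)$. An edge \emph{crosses} $X$ if it joins $A_X$ to $B_X$. The \emph{elements} of $X$ in a graph $G$ are the vertices of $Z_X$ and the edges of $G$ crossing $X$. Their number is the \emph{order} $d_G(X)$. By Menger's theorem, a graph with at least two vertices is $\lambda$-connected if and only if all its cuts have order at least $\lambda$.

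We identify $X$ with the function that is $1$ on $A_X$, $0$ on $Z_X$ and $-1$ on $B_X$, and compare setpairs pointwise. The pointwise minimum and maximum are
\[X\wedge Y=(A_X\cap A_Y,\,B_X\cup B_Y),\qquad X\vee Y=(A_X\cup A_Y,\,B_X\cap B_Y).\]

\begin{lemma}[submodularity]\label{lem:sub}
Each vertex or edge is an element of at most as many of $X\wedge Y$, $X\vee Y$ as of $X$, $Y$. Hence $d_G(X\wedge Y)+d_G(X\vee Y)\le d_G(X)+d_G(Y)$, and equality here forces equality for each vertex and each edge.
\end{lemma}
\begin{proof}
For a vertex, taking the minimum and maximum only permutes its two values. For an edge $uv$, consider the property ``$u\in A$ and $v\in B$''. If it holds for one of $X\wedge Y$, $X\vee Y$, then it holds for one of $X$, $Y$. If it holds for both of the former, then it holds for both of the latter. Now add up the two orientations of the edge.
\end{proof}

Given $A_0,B_0,R\subseteq V$, one maximum flow computation in the usual vertex-split network finds the minimum order of a setpair $X$ with $A_0\subseteq A_X\subseteq R$ and $B_0\subseteq B_X$. It also finds the least setpair attaining this minimum.

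\paragraph{Parameterized Complexity.}
We use the terminology of~\cite{book}. A \emph{kernel} is a polynomial-time algorithm that outputs an equivalent instance whose size is bounded by a function of $k$. Weights are added and compared at unit cost, except in kernels, where they are rationals written in binary.

\section{A lower bound, and preserving edge-connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Under ETH, \textsc{Hamiltonian Cycle} on graphs with $n$ vertices and $m$ edges cannot be solved in time $2^{o(n+m)}$ \cite[Chapter~14]{book}. We may assume that the input graph $J$ is $2$-connected. Then $J$ is Hamiltonian if and only if some $m-n$ edges can be deleted preserving $2$-connectivity. Add $\lambda-2$ universal vertices to obtain $G$. Give weight $1$ to the old edges and $0$ to the new ones, and let $k=w^*=m-n$. For $F\subseteq E(J)$, the graph $G-F$ is $\lambda$-connected exactly when $J-F$ is $2$-connected.
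\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge} from Theorem~\ref{thm:main}]
Replace each vertex $v$ by a clique on $\deg(v)\ge\lambda$ vertices, whose edges have weight zero. Attach the original edges to the cliques so that they form a matching. Removing fewer than $\lambda$ vertices destroys no clique and fewer than $\lambda$ matching edges. Conversely, every edge cut of the multigraph gives a cut of the same order. So a set of original edges can be deleted preserving $\lambda$-edge-connectivity exactly when it can be deleted from the new graph preserving $\lambda$-connectivity. Clique edges can be dropped from any solution.
\end{proof}

\section{Edge deletion to \boldmath$\lambda$-connected graphs}

Fix an instance with $k\ge1$. A \emph{deletion set} is a set $F\subseteq E(G)$ such that $G-F$ is $\lambda$-connected. Subsets of deletion sets are deletion sets. An edge of a $\lambda$-connected graph is \emph{deletable} if its removal preserves $\lambda$-connectivity, and \emph{critical} otherwise. Thus an edge is critical exactly when it crosses a cut of order $\lambda$. Two deletable edges of $G$ \emph{conflict} if together they are not a deletion set.

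To break ties, we add $\varepsilon2^{-i}$ to the weight of the $i$-th edge, for an infinitesimal $\varepsilon>0$. All weights are now positive, and distinct edge sets have distinct weights. A \emph{candidate set} is a set $D$ of deletable edges of $G$. We write $\opt(D)$ for the heaviest deletion set contained in $D$ with at most $k$ edges. For $R\subseteq V$, let $\Lambda(R)$ be the set of edges of the current candidate set with an end in $R$.

We call a deletion set $S\subseteq D$ \emph{saturated in $D$} if $1\le|S|\le k$ and every edge of $D\setminus S$ is critical in $G-S$. A \emph{prefix} consists of all deletable edges of $G$ that are at least as heavy as some given one. We assume that $G$ has a deletable edge, since otherwise the instance is trivial. Let $S^*$ be the heaviest deletion set with at most $k$ edges, and let $D^*$ be the prefix that ends with the lightest edge of $S^*$.

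\begin{observation}\label{obs:prefix}
If $S^*\subseteq D\subseteq D^*$, then $S^*$ is saturated in $D$.
\end{observation}
\begin{proof}
An edge of $D\setminus S^*$ that is deletable in $G-S^*$ could replace the lightest edge of $S^*$.
\end{proof}

\subsection{Properties of critical edges}\label{sec:tubes}

In this subsection $D$ is a candidate set, $S$ is saturated in $D$, $H=G-S$ and $U=V(S)$. A cut is \emph{tight} if it has order $\lambda$ in $H$. Every edge of $D\setminus S$ crosses a tight cut. Since the edges of $D$ are deletable in $G$, we have:
\begin{equation}\label{eq:basic}
\text{if an edge of $D$ crosses $Y$ and $A_Y\cap U=\emptyset$, then } d_H(Y)=d_G(Y)\ge\lambda+1.
\end{equation}

\begin{definition}
A \emph{tube} is a pair of tight cuts $X\le X'$ that agree on $U$ and whose \emph{ends} $L=A_X$ and $L'=B_{X'}$ have at least $\lambda$ vertices each. Its \emph{interior} is $M=B_X\cap A_{X'}$. An edge of $D$ is \emph{inner} if both its ends are in $M$, and a \emph{boundary edge} if exactly one is. For each tube we fix $\lambda$ vertex-disjoint paths from $L$ to $L'$ in $H$, its \emph{rails}.
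\end{definition}

The rails exist by Menger's theorem. Since $X$ and $X'$ agree on $U$, we have $M\cap U=\emptyset$, so inner and boundary edges are not in $S$. The vertices and edges of a rail alternate, and we order them linearly from $L$ to $L'$.

A setpair $W$ is \emph{transversal} if $B_W\cap L=A_W\cap L'=\emptyset$. It then has an element on every rail, so $d_H(W)\ge\lambda$. A \emph{section} is a transversal setpair of order $\lambda$ in $H$. A section $W$ has exactly one element $\pi_Q(W)$ on each rail $Q$, and no other elements in $H$. The vertices of $Q$ before $\pi_Q(W)$ lie in $A_W$, and those after it lie in $B_W$. By submodularity, sections are closed under $\wedge$ and $\vee$, which select the earlier and the later element on each rail, respectively. Every tight cut between $X$ and $X'$ is a section.

\begin{lemma}\label{lem:tube}
Let $q\ge1$ and $T\subseteq D\setminus S$ with $|T|\ge4\lambda^3k(q+7\lambda)$. Then some rail of some tube contains $q$ inner edges that belong to $T$.
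\end{lemma}
\begin{proof}
Each edge of $T$ crosses a tight cut $Y$, and $|Z_Y|<\lambda$. So among any $\lambda$ vertices there is one, $r$, such that at least $|T|/\lambda$ edges of $T$ cross a tight cut $Y$ with $r\in B_Y$. Call the tight cuts with $r\in B_Y$ \emph{rooted}. Two rooted cuts \emph{overlap} if they are incomparable and their $A$-sides intersect. Let $\mathcal L$ be a maximal family of pairwise non-overlapping rooted cuts.

We claim that an edge $e$ of $H$ crossing a rooted cut crosses a member of $\mathcal L$. Suppose not, and choose a rooted cut $W$ crossed by $e$ that overlaps the fewest members. It overlaps some $Y\in\mathcal L$. By Lemma~\ref{lem:sub}, both $W\wedge Y$ and $W\vee Y$ are rooted and $e$ crosses one of them. Neither overlaps $Y$. Let $Y'\in\mathcal L$ not overlap $W$. As $W$ and $Y$ overlap, either $Y'$ is above both, or for each of the two, $Y'$ is below it or has an $A$-side disjoint from it. In all cases $Y'$ overlaps neither $W\wedge Y$ nor $W\vee Y$. This contradicts the choice of $W$.

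Keep only the members $Y$ of $\mathcal L$ crossed by an edge of $T$. By~\eqref{eq:basic}, the sets $A_Y\cap U$ are non-empty. They form a laminar family, so fewer than $4k$ of them are distinct. The cuts with the same set $A_Y\cap U$ form a chain. Along it $Z_Y\cap U$ only grows, so it takes at most $\lambda$ values. Hence there is a chain $X_1<\dots<X_m$ of tight cuts, all agreeing on $U$, that is crossed by at least $|T|/(4\lambda^2k)\ge\lambda q+7\lambda^2$ edges of $T$. In particular $m>7\lambda$.

The quantity $2|A_{X_i}|+|Z_{X_i}|=n+|A_{X_i}|-|B_{X_i}|$ increases strictly with $i$, so $|A_{X_{3\lambda}}|\ge\lambda$. Symmetrically, $|B_{X_{m+1-3\lambda}}|\ge\lambda$. These two cuts form a tube. Fewer than $6\lambda^2$ edges of $T$ cross the members of the chain outside this range. The other edges lie on rails, so one rail contains $q+2$ of them. All but the first and the last of these are inner.
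\end{proof}

For the rest of the subsection we fix a tube.

\begin{lemma}\label{lem:inner}
\begin{enumerate}
\item[(a)] Every tight cut crossed by an inner edge is a section or the reverse of a section. In particular, every inner edge lies on a rail.
\item[(b)] There are at most $4\lambda^2$ boundary edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $xy\in D$ with $x\in M$, and let $W$ be tight with $x\in A_W$ and $y\in B_W$. We first show that $B_W$ misses $L$ or $L'$. Suppose that it meets both. Then $W\wedge\rev X$ and $W\vee\rev X$ are both cuts, so $W_1=W\wedge\rev X$ is tight. In the same way $W_1\wedge X'$ is tight. But this cut is crossed by $xy$ and its $A$-side lies in $M$, contradicting~\eqref{eq:basic}.

(a) For an inner edge this applies to both $W$ and $\rev W$, so each side of $W$ misses an end of the tube. They cannot miss the same end, because $|Z_W|<\lambda$.

(b) Let $xy$ be a boundary edge with $x\in M$. Either $xy$ crosses $X$ or $X'$, or $y\in Z_X\cup Z_{X'}$. These cuts have $2\lambda$ elements in total, so it suffices to show that each $y\notin M$ meets at most $2\lambda$ boundary edges. Consider the setpairs $W$ with $y\in B_W$ and $B_W\cap L=\emptyset$. They are closed under $\wedge$ and $\vee$. Each has order at least $\lambda$ in $H$, as it is a cut or has $L\subseteq Z_W$. So those of order $\lambda$, if there are any, have a greatest member. An edge $xy$ crossing one of them crosses the greatest one, so there are at most $\lambda$ such edges. The same holds with $L'$ in place of $L$. By the first paragraph, these two cases cover all boundary edges at $y$.
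\end{proof}

We write an inner edge as $g=u_gv_g$, where $u_g$ comes first on its rail. The notation $g<g'$ means that the two edges are on the same rail and $g$ comes first. Let $W_g$ be the least section that is at least $X$ and is crossed by $g$. Closure under $\wedge$ and $\vee$ shows that $W_g$ exists, that $W_g\le X'$, and that $g<g'$ implies $W_g\le W_{g'}$.

\begin{definition}
A \emph{pocket} is a cut $Y$ with $A_Y\subseteq M$ and $d_H(Y)\le\lambda+1$ that is crossed by an edge of $D$. For inner edges $e<e'$, it is an \emph{$(e,e')$-pocket} if $v_e,u_{e'}\in A_Y$ and $u_e,v_{e'}\in B_Y$.
\end{definition}

By~\eqref{eq:basic}, a pocket has order exactly $\lambda+1$ in both $H$ and $G$. So any two edges of $D$ that cross it conflict.

\begin{lemma}\label{lem:trim}
Let $Y$ be a pocket and $W$ a section. If an edge of $D$ crosses $Y\wedge W$, then $Y\wedge W$ is a pocket with the same number of elements on each rail as $Y$, and $Y\vee W$ is a section. The same holds for $\rev W$, with $Y\vee\rev W$ being the reverse of a section.
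\end{lemma}
\begin{proof}
The setpair $Y\vee W$ is transversal, so it has order at least $\lambda$. By~\eqref{eq:basic}, $Y\wedge W$ has order at least $\lambda+1$. So equality holds in Lemma~\ref{lem:sub}, and hence on each rail separately. Both $W$ and $Y\vee W$ have one element on each rail. The second statement is symmetric.
\end{proof}

In particular, let $Y$ be a pocket and let $e<e'$ be inner edges with $v_e,u_{e'}\in A_Y$. Then
\[Y[e,e']:=Y\wedge\rev{W_e}\wedge W_{e'}\]
is an $(e,e')$-pocket with the same number of elements on each rail as $Y$.

\begin{lemma}\label{lem:pocket}
If inner edges $e<e'$ both cross a cut $Y$ with $d_H(Y)\le\lambda+1$, then there is an $(e,e')$-pocket.
\end{lemma}
\begin{proof}
We may assume $u_{e'}\in A_Y$. Since $Y\vee W_{e'}$ is a cut, $Y_1=Y\wedge W_{e'}$ has order at most $\lambda+1$ in $H$. It agrees with $Y$ on the ends of $e$ and $e'$.

If $v_e\in A_Y$, then $Y_1\vee\rev{W_e}$ is a cut, and so $Y_1\wedge\rev{W_e}$ is an $(e,e')$-pocket. Otherwise $u_e\in A_Y$. Then $Y_1\wedge W_e$ is a cut, so $Y_2=Y_1\vee W_e$ has order at most $\lambda+1$. Now $Y_2$ lies between $W_e$ and $W_{e'}$, so it is transversal. It has three elements on one rail: $e$, $e'$, and one between $v_e\in B_{Y_2}$ and $u_{e'}\in A_{Y_2}$. Its order is thus at least $\lambda+2$, a contradiction.
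\end{proof}

\subsection{The {\sf FPT} algorithm}

Let $\mu=10^4\lambda^8$. Theorem~\ref{thm:main} rests on the following exchange lemma.

\begin{lemma}\label{lem:exchange}
Given a candidate set $D_0$, we can compute $D\subseteq D_0$ with $\opt(D)=\opt(D_0)$ and the following property. Let $S$ be saturated in $D$, and let $T\subseteq D\setminus S$ with $|T|\ge\mu k$. Then there is $F\subseteq T$ with $|F|=6\lambda$ such that:
\begin{quote}
whenever $C_0\subseteq S$ and some edge of $F$ is deletable in $G-(S\setminus C_0)$, there is $C\subseteq C_0$ with $|C|<6\lambda$ for which $(S\setminus C)\cup F$ is a deletion set.
\end{quote}
The computation takes time $\lambda^{O(k)}n^{O(1)}$, and it takes polynomial time for fixed $\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each prefix $D_0$, compute $D$ by Lemma~\ref{lem:exchange}. Scan $D$ in order of decreasing weight while building a deletion set $S'$, initially empty. If the current edge is critical in $G-S'$, move on. Otherwise branch: either \emph{take} it into $S'$ or \emph{decline} it. A branch ends when it has taken $k$ edges, declined $\mu k$ edges, or exhausted $D$. There are at most
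\[\binom{(\mu+1)k}{k}\le(3(\mu+1))^k=\lambda^{O(k)}\]
branches per prefix. Return the heaviest set found.

Consider the prefix $D_0=D^*$. Then $S^*\subseteq D$, and $S^*$ is saturated in $D$ by Observation~\ref{obs:prefix}. Let $T$ consist of the edges $e\in D\setminus S^*$ that are deletable after removing the edges of $S^*$ heavier than $e$. The branch that follows $S^*$ declines only edges of $T$. So it suffices to prove $|T|<\mu k$.

Suppose not, and take $F\subseteq T$ from Lemma~\ref{lem:exchange}. Let $e$ be the lightest edge of $F$, and let $C_0$ consist of the edges of $S^*$ lighter than $e$. As $e\in T$, we obtain $C\subseteq C_0$ with $|C|<|F|$ such that $(S^*\setminus C)\cup F$ is a deletion set. Since $S^*$ is saturated, $C\ne\emptyset$. Replacing $C$ by any $|C|$ edges of $F$ gives a heavier deletion set of the same size as $S^*$, a contradiction.
\end{proof}

It remains to prove Lemma~\ref{lem:exchange}. We give a reduction rule, show that it excludes long pockets, and then construct the exchange.

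\subsubsection{Irrelevant edges}

The rule and its soundness do not refer to a tube.

\begin{definition}
Let $R\subseteq V$, let $h$ be an edge, and let $F$ be a deletion set. A vertex $y$ is a \emph{relay} if there are a deletable edge $xy$ of $G$ and cuts $Y_1,Y_2$ of order at most $\lambda+1$ in $G$, with $A_{Y_1},A_{Y_2}\subseteq R$, such that
\begin{enumerate}
\item[(i)] $A_{Y_1}$ contains $V(F)$, both ends of $h$, and $x$, while $y\in B_{Y_1}$;
\item[(ii)] $h$ crosses $Y_2$, and $x,y\in A_{Y_2}$.
\end{enumerate}
We call $F$ a \emph{substitute for $h$ in $R$} if there are at least $\lambda$ relays.
\end{definition}

This can be tested with polynomially many flow computations.

\begin{lemma}\label{lem:subst}
Let $K$ be a spanning subgraph of $G$ that contains every edge with an end in $R$. If $K-h$ is $\lambda$-connected and $F$ is a substitute for $h$ in $R$, then $K-F$ is $\lambda$-connected.
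\end{lemma}
\begin{proof}
We show that a small cut can be moved from one place in $R$ to another.

\begin{claim}\label{clm:shift}
Let $Y$ be a cut with $d_G(Y)\le\lambda+1$ and $A_Y\subseteq R$. Let $xy$ be an edge with $x\in A_Y$ and $y\in B_Y$, and let $F_0$ be a deletion set with $V(F_0)\subseteq A_Y$. If a cut $W$ has $d_{K-F_0}(W)<\lambda$ and $y\notin Z_W$, then some cut $W'$ has $d_{K-xy}(W')<\lambda$ and $A_Y\subseteq A_{W'}$.
\end{claim}
\begin{proof}
We may assume $y\in B_W$. As $K$ is $\lambda$-connected, an edge of $F_0$ crosses $W$, so $W\wedge Y$ is a cut. Its $A$-side lies in $R$, whence $d_{K-F_0}(W\wedge Y)=d_{G-F_0}(W\wedge Y)\ge\lambda$. By submodularity, $W'=W\vee Y$ has order at most $(\lambda-1)+(\lambda+1)-\lambda=\lambda$ in $K-F_0$. The edge $xy$ crosses $W'$, and no edge of $F_0$ does.
\end{proof}

Suppose that $d_{K-F}(W)<\lambda$ for a cut $W$. Some relay $y$ lies outside $Z_W$; let $x,Y_1,Y_2$ be its witnesses. Claim~\ref{clm:shift}, applied to $Y_1$ and $F$, gives a cut $W'$ of order less than $\lambda$ in $K-xy$ with no end of $h$ in $Z_{W'}$. Apply the claim again, to $Y_2$, the edge $h$, the deletion set $\{xy\}$ and the cut $W'$. We obtain a cut of order less than $\lambda$ in $K-h$, a contradiction.
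\end{proof}

Let $uv,u'v'\in D$. Every cut $Y$ with $v,u'\in A_Y$ and $u,v'\in B_Y$ has order at least $\lambda+1$ in $G$. If this value is attained, take the least such cut attaining it, and call its $A$-side a \emph{window}. All windows can be listed in polynomial time.

\begin{redrule}\label{rule:ring}
Let $R$ be a window with $|\Lambda(R)|\le6\lambda^2$, and let $h\in\Lambda(R)$. Suppose that for every deletion set $F$ with $h\in F\subseteq\Lambda(R)$ and $|F|\le k$, there is a substitute $F'\subseteq\Lambda(R)$ for $h$ in $R$ with $|F'|\le|F|$ and $w(F')>w(F)$. Then remove $h$ from $D$.
\end{redrule}

The rule preserves $\opt(D)$. Indeed, suppose $h\in S=\opt(D)$, and let $F=S\cap\Lambda(R)$ and $K=G-(S\setminus F)$. By Lemma~\ref{lem:subst}, $(S\setminus F)\cup F'$ is a deletion set, and it is heavier than $S$ and no larger.

The set $\Lambda(R)$ has at most $\min\{(6\lambda^2+1)^k,\,2^{6\lambda^2}\}$ subsets of size at most $k$. So the rule can be applied exhaustively within the time stated in Lemma~\ref{lem:exchange}. We let $D$ be the result.

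\subsubsection{Long pockets}

We return to the setting of Section~\ref{sec:tubes}, with a saturated set $S$ and a tube.

\begin{lemma}\label{lem:shape}
Let $p_1<\dots<p_t$ be inner edges with $t\ge3$, and write $W_i=W_{p_i}$. Let $Y$ be a $(p_1,p_t)$-pocket and $Q$ a rail that meets $A_Y$.
\begin{enumerate}
\item[(a)] The vertices of $Q$ in $A_Y$ are consecutive on $Q$.
\item[(b)] If $z\in A_Y$ is on $Q$, then $A_Y$ contains all earlier vertices of $Q$ in $B_{W_2}$ and all later vertices of $Q$ in $A_{W_{t-1}}$. In particular, it contains all vertices of $Q$ in $B_{W_2}\cap A_{W_{t-1}}$.
\item[(c)] $\pi_Q(W_1)<\pi_Q(W_2)<\dots<\pi_Q(W_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1<i<t$. Then $p_1$ crosses $Y\wedge W_i$ and $p_t$ crosses $Y\wedge\rev{W_i}$. By Lemma~\ref{lem:trim}, $A_Y\cup A_{W_i}$ meets $Q$ in an initial segment and $A_Y\cup B_{W_i}$ meets $Q$ in a final segment. The intersection of these two sets is $A_Y$, which gives (a). The cases $i=2$ and $i=t-1$ give (b).

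For (c), note that $Q$ starts and ends outside $A_Y$, so $Y$ has at least two elements on $Q$. By (a), applied to the rail of the $p_i$, the pocket $Y[p_i,p_{i+1}]$ is defined for $1\le i<t$. It too has at least two elements on $Q$. We know that $\pi_Q(W_i)\le\pi_Q(W_{i+1})$. If equality held, then $\rev{W_i}\wedge W_{i+1}$ would be $-1$ on all vertices of $Q$, except possibly for one where it is $0$. So $Y[p_i,p_{i+1}]$ would have at most one element on $Q$.
\end{proof}

\begin{lemma}\label{lem:nolong}
Suppose that Reduction Rule~\ref{rule:ring} does not apply to $D$. If $e<e'$ are inner edges and their rail has at least $30\lambda^3$ inner edges from $e$ to $e'$, then there is no $(e,e')$-pocket.
\end{lemma}
\begin{proof}
Suppose that $Y_0$ is an $(e,e')$-pocket. Let $t=2\lambda+8\le6\lambda$. Call a pocket \emph{long} if it is a $(p_1,p_t)$-pocket for some inner edges $p_1<\dots<p_t$. Call it \emph{clean} if no boundary edge has an end in its $A$-side.

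From $e$ to $e'$ we can choose $4\lambda^2+1$ disjoint blocks of $t$ consecutive inner edges. By Lemma~\ref{lem:shape}(a), a block from $g$ to $g'$ gives a long pocket $Y_0[g,g']$. The $A$-sides of these pockets are pairwise disjoint. By Lemma~\ref{lem:inner}(b), one of them is clean.

Let $Y$ be a minimal long clean pocket, with edges $p_1<\dots<p_t$. Write $p_i=u_iv_i$, $W_i=W_{p_i}$, $R=A_Y$ and $\Lambda=\Lambda(R)$. All edges of $\Lambda$ are inner. We show that the rule applies to $R$.

\begin{claim}\label{clm:window}
The set $R$ is a window, $|\Lambda|\le6\lambda^2$, and any two edges of $\Lambda$ on the same rail conflict.
\end{claim}
\begin{proof}
The least cut defining the window of $p_1$ and $p_t$ is at most $Y$. So it is a long clean pocket, and it equals $Y$. If $g<g'$ belong to $\Lambda$, then $v_g,u_{g'}\in R$ by Lemma~\ref{lem:shape}(a). The pocket $Y[g,g']$ shows that they conflict. Finally, suppose that $\Lambda$ contains $g_1<\dots<g_{t+1}$. Then $Y[g_1,g_t]$ is long and clean, and it is strictly below $Y$ because $v_{g_t}\in R$. This is impossible, so $|\Lambda|\le\lambda t$.
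\end{proof}

Let $b=\lambda+8$, and let $\Lambda^*$ consist of the edges of $\Lambda$ with both ends in $R\cap A_{W_b}$. Let $5\le j\le\lambda+5$, and note that $p_j\in\Lambda^*$.

\begin{claim}\label{clm:near}
Every edge $g\in\Lambda\setminus\Lambda^*$ conflicts with $p_j$.
\end{claim}
\begin{proof}
Let $Q$ be the rail of $g$. Suppose first that $\pi_Q(W_{j-2})<g<\pi_Q(W_{j+2})$. By Lemma~\ref{lem:shape}(c), both ends of $g$ lie in $B_{W_{j-3}}\cap A_{W_{j+3}}\subseteq B_{W_2}\cap A_{W_b}$. Then $g\in\Lambda^*$ by Lemma~\ref{lem:shape}(b), contrary to assumption.

Suppose next that $g\le\pi_Q(W_{j-2})$. Then $v_g\in A_{W_j}$ by Lemma~\ref{lem:shape}(c). Since $g$ has an end in $R$, Lemma~\ref{lem:shape}(b) gives $v_g\in R$. The section $W=W_g\wedge W_{j-2}$ is crossed by $g$, and $u_j\in B_W$. So both $g$ and $p_j$ cross $Y\wedge W_j\wedge\rev W$, which is a pocket by Lemma~\ref{lem:trim}.

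The case $g\ge\pi_Q(W_{j+2})$ is symmetric, using the pocket $Y\wedge\rev{W_j}\wedge(W_g\vee W_{j+2})$.
\end{proof}

\begin{claim}\label{clm:relays}
Every deletion set $F\subseteq\Lambda^*$ is a substitute for $p_j$ in $R$.
\end{claim}
\begin{proof}
For each of the $\lambda$ indices $i$ with $b\le i<t$, the vertex $v_i$ is a relay. The witnesses are the edge $p_i$ and the pockets $Y_1=Y\wedge W_i$ and $Y_2=Y\wedge\rev{W_j}$. Their $A$-sides are $R\cap A_{W_i}$ and $R\cap B_{W_j}$, which contain the required vertices.
\end{proof}

For $1\le s\le\lambda$, let $F_s$ be the heaviest deletion set in $\Lambda^*$ with at most $s$ edges. By Claim~\ref{clm:window}, each $F_s$ contains at most one of the $\lambda+1$ edges $p_5,\dots,p_{\lambda+5}$. So one of these edges, $h$, belongs to no $F_s$.

Let $F$ be any deletion set with $h\in F\subseteq\Lambda$. Then $s=|F|\le\lambda$ by Claim~\ref{clm:window}, and $F\subseteq\Lambda^*$ by Claim~\ref{clm:near}. As $F\ne F_s$, the set $F_s$ is heavier than $F$. By Claim~\ref{clm:relays} it is a substitute for $h$. So the rule applies, a contradiction.
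\end{proof}

\subsubsection{Exchanging edges along a rail}

The first lemma shows that edges without pockets between them do not interfere with one another. The second shows that restoring a few edges of $S$ makes many of them deletable.

\begin{lemma}\label{lem:joint}
Let $F$ be a set of inner edges on one rail such that no $e<e'$ in $F$ have an $(e,e')$-pocket. Then every cut $Y$ crossed by at least two edges of $F$ has $d_{H-F}(Y)\ge\lambda$.
\end{lemma}
\begin{proof}
We use induction on the number $s$ of edges of $F$ crossing $Y$. The case $s=2$ follows from Lemma~\ref{lem:pocket}. For $s\ge3$, let $g$ be one of these edges other than the first and the last, and assume $u_g\in A_Y$. The edges of $F$ crossing $Y\wedge W_g$ are those crossing $Y$ up to and including $g$. Those crossing $Y\vee W_g$ are the ones from $g$ onwards. The induction hypothesis applies to both cuts. Since $d_{H-F}(W_g)=\lambda-1$, submodularity gives $d_{H-F}(Y)\ge2\lambda-(\lambda-1)$.
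\end{proof}

\begin{lemma}\label{lem:restore}
The inner edges of a rail can be split into at most $12\lambda$ blocks with the following property. If $C_0\subseteq S$ and some edge of a block is deletable in $H+C_0$, then there is $C\subseteq C_0$ with $|C|<6\lambda$ such that every edge of the block is deletable in $H+C$.
\end{lemma}
\begin{proof}
For an inner edge $g$ of the rail, let $W_g^-$ and $W_g^+$ be the least and the greatest section crossed by $g$. Closure under $\wedge$ and $\vee$ shows that both are non-decreasing in $g$. Let $f$ and $f'$ be the first and the last inner edge. Call a vertex of $U$ \emph{loose} if it lies in $Z_X\cup Z_{W_f^-}\cup Z_{W_{f'}^+}$. There are fewer than $3\lambda$ loose vertices.

Any other vertex of $U$ lies in $L$ or in $L'$. In the first case it is in $A_{W_f^-}$, and hence in $A_W$ for every section $W$ crossed by an inner edge of the rail. In the second case it is in $B_W$ for every such $W$. Each loose vertex changes its value at most twice along the $W_g^-$ and at most twice along the $W_g^+$. So the inner edges split into at most $12\lambda$ blocks, on each of which the restrictions of $W_g^-$ and of $W_g^+$ to $U$ are constant.

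Let $g,g'$ be in one block, and let $W$ be a section crossed by $g$. Put $W'=W\wedge W_{g'}^+$ if $g'<g$, and $W'=W\vee W_{g'}^-$ if $g<g'$. Then $W'$ is a section crossed by $g'$, and it agrees with $W$ on $U$. By Lemma~\ref{lem:inner}(a), for $C\subseteq S$ the edge $g$ is deletable in $H+C$ exactly when every section crossed by $g$ is crossed by an edge of $C$. So this condition is the same for all edges of a block.

Now let $g$ be deletable in $H+C_0$. If an edge of $C_0$ joins a non-loose vertex of $L$ to a non-loose vertex of $L'$, then this edge alone can serve as $C$. Otherwise, take $\lambda$ internally disjoint $u_g$--$v_g$ paths in $H+C_0-g$. Let $C$ consist of the edges of $C_0$ on these paths that have a loose end. As $u_g,v_g\notin U$, each loose vertex meets at most two of them, so $|C|<6\lambda$. A section crossed by $g$ has order $\lambda-1$ in $H-g$. It is therefore crossed by an edge of $C_0$ on one of the paths. This edge has a loose end, so it belongs to $C$.
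\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $D$ be obtained from $D_0$ by applying Reduction Rule~\ref{rule:ring} exhaustively. Put $q=2160\lambda^5$, so that $\mu\ge4\lambda^3(q+7\lambda)$. By Lemma~\ref{lem:tube}, some rail of some tube contains $q$ inner edges from $T$. At least $180\lambda^4$ of them are in one block of Lemma~\ref{lem:restore}. Taking every $30\lambda^3$-th of these along the rail gives a set $F$ of $6\lambda$ edges. By Lemma~\ref{lem:nolong}, $F$ satisfies the hypothesis of Lemma~\ref{lem:joint}.

Given $C_0$, take $C$ from Lemma~\ref{lem:restore}. Consider a cut of $H+C-F$. If no edge of $F$ crosses it, its order is at least $\lambda$ because $H$ is $\lambda$-connected. If exactly one does, this follows from the choice of $C$. If at least two do, it follows from Lemma~\ref{lem:joint}. So $(S\setminus C)\cup F$ is a deletion set.
\end{proof}

\subsection{Deterministic kernels}

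From now on $\lambda$ is fixed, and hidden constants may depend on it. We first bound the number of candidates and then shrink the rest of the graph.

\subsubsection{Bounding the number of candidates}

\begin{lemma}\label{lem:unw}
Given an unweighted instance, we can in polynomial time either recognize a yes-instance, or find a candidate set $D$ with $|D|=O(k)$ that contains a solution if one exists.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:exchange} to the deletable edges of weight one, and let $S=\opt(D)$. The instance is a yes-instance exactly when $|S|=k$. Suppose that $|D|\ge(\mu+1)k$ and $|S|<k$. Then $S$ is saturated in $D$. Lemma~\ref{lem:exchange}, with $T=D\setminus S$ and $C_0=S$, gives a deletion set in $D$ with more than $|S|$ edges, contradicting the choice of $S$. So if $|D|\ge(\mu+1)k$, we have a yes-instance.
\end{proof}

For general weights we need a second rule. A \emph{region} is a union of at most $\lambda$ components of $G-Z$, for some set $Z$ of at most $2\lambda$ vertices. There are polynomially many regions.

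Let $R$ be a region and $F\subseteq\Lambda(R)$. For $\sigma:N(R)\to\{1,0,-1\}$, consider all extensions of $\sigma$ to $R\cup N(R)$. For each one, count the elements that are vertices of $R$ or edges of $G-F$ with an end in $R$. The \emph{type} of $F$ records, for each $\sigma$, the minimum of these counts, capped at $\lambda$. There are at most $\tau=(\lambda+1)^{9^\lambda}$ types, and the type of $F$ can be found by flow computations.

\begin{observation}\label{obs:type}
Let $F,F'\subseteq\Lambda(R)$ be deletion sets of the same type, and let $S_0$ be a set of edges with no end in $R$. If $S_0\cup F$ is a deletion set, then so is $S_0\cup F'$.
\end{observation}
\begin{proof}
A cut of order less than $\lambda$ in $G-S_0-F'$ is crossed by an edge of $S_0$, so both its sides meet $V\setminus R$. As the types agree, we can change it on $R$ to get a cut of order less than $\lambda$ in $G-S_0-F$.
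\end{proof}

A region $R$ is \emph{accessible} if there are regions $\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_m=R$ with $|\Lambda(R_i)\setminus\Lambda(R_{i-1})|\le5\lambda^2$ for all $i$. A graph search finds all accessible regions, with such sequences, in polynomial time.

Given a sequence, let $\mathcal F_0=\{\emptyset\}$. To obtain $\mathcal F_i$, form all sets $F\cup F'$ with $F\in\mathcal F_{i-1}$ and $F'\subseteq\Lambda(R_i)\setminus\Lambda(R_{i-1})$. Among those that are deletion sets of size at most $k$, keep the heaviest of each size and each type in $R_i$. This takes polynomial time. By induction and Observation~\ref{obs:type}, we have $\opt(D)\cap\Lambda(R_i)\in\mathcal F_i$. The members of $\mathcal F_m$ contain at most $\tau k^2$ edges in total. So the following rule removes at least one edge and preserves $\opt(D)$.

\begin{redrule}\label{rule:region}
If an accessible region $R$ has $|\Lambda(R)|>\tau k^2$, remove from $D$ the edges of $\Lambda(R)$ that lie in no member of $\mathcal F_m$.
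\end{redrule}

\begin{lemma}\label{lem:weighted}
In polynomial time we can find a candidate set $D\supseteq S^*$ with $|D|=O(k^3)$.
\end{lemma}
\begin{proof}
Let $q=\tau k^2+1$ and $\beta=k+4\lambda^3k(q+7\lambda)$. We first show that if Reduction Rule~\ref{rule:region} does not apply to $D$ and some $S$ is saturated in $D$, then $|D|<\beta$.

Suppose $|D|\ge\beta$. By Lemma~\ref{lem:tube} there is a tube with at least $q$ inner edges. Take a maximal chain of sections $X=X_0<\dots<X_m=X'$, and put $M_i=B_X\cap A_{X_i}$. No edge of $S$ meets $M_i$. So each vertex of $N(M_i)$ is an element of $X$ or $X_i$ in $H$, or the outer end of such an element, and $|N(M_i)|\le2\lambda$. Let $R_i$ be the union of the components of $G[M_i]$ that meet a rail. The vertices of a rail in $M_i$ are consecutive, so $R_i$ is a region. These regions are nested, and $R_0=\emptyset$.

Let $g$ be an inner edge in $\Lambda(R_i)\setminus\Lambda(R_{i-1})$. Then $u_g\in A_{X_i}\setminus A_{X_{i-1}}$, and hence $v_g\in B_{X_{i-1}}$. The section $(W_g\wedge X_i)\vee X_{i-1}$ is crossed by $g$. It lies between $X_{i-1}$ and $X_i$ and differs from $X_{i-1}$, so it equals $X_i$. Thus there are at most $\lambda$ such edges $g$. Together with Lemma~\ref{lem:inner}(b), this shows that $R_m$ is accessible. But $\Lambda(R_m)$ contains all inner edges, so the rule applies, a contradiction.

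Now apply Reduction Rule~\ref{rule:region} exhaustively to each prefix separately. Among the prefixes whose result has fewer than $\beta$ edges, choose the longest, and output its result. By Observation~\ref{obs:prefix} and the bound just proved, $D^*$ is one of these prefixes. So the chosen prefix contains $S^*$, and the rule keeps $S^*$.
\end{proof}

\subsubsection{Shrinking the graph}

An \emph{$(A,B)$-weak separator} is a vertex set, possibly meeting $A$ and $B$, that meets every path from $A$ to $B$. We use the following result.

\begin{lemma}[{\cite[Theorem~5.2]{SY}}]\label{lem:cover}
Let $c$ be fixed. Given a graph and a vertex set $\Theta$, one can deterministically compute in polynomial time a set of $O(|\Theta|)$ vertices with the following property. For all $A,B\subseteq\Theta$ that have a weak separator of size at most $c$, the set contains a minimum $(A,B)$-weak separator.
\end{lemma}

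The device of marking $\lambda$ neighbours of each terminal in the next proof is also from~\cite{SY}.

\begin{lemma}\label{lem:shrink}
Given a non-empty candidate set $D$, we can compute in polynomial time a graph $G'$ with $O(|D|)$ vertices and $D\subseteq E(G')$ such that, for every $F\subseteq D$, the graph $G'-F$ is $\lambda$-connected if and only if $G-F$ is.
\end{lemma}
\begin{proof}
Let $G_0=G-D$. Form $\Theta$ from $V(D)$ by adding, for each $u\in V(D)$, $\lambda$ neighbours of $u$ in $G_0$, or all of them if there are fewer. Then $|\Theta|>\lambda$. Let $\Omega$ be the union of $\Theta$ and the set given by Lemma~\ref{lem:cover} for $G_0$, $\Theta$ and $c=\lambda$. Every component $J$ of $G-\Omega$ has $|N(J)|\ge\lambda$.

Start with $G[\Omega]$. For each pair $u,v$ contained in $N(J)$ for some component $J$, fix one such $J$. If $uv\notin D$, add the edge $uv$ unless it is present. If $uv\in D$, add $\lambda$ new vertices, each adjacent to $u$, $v$ and $\lambda-2$ other vertices of $N(J)$. The result is $G'$.

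Suppose that $G-F$ is $\lambda$-connected, and let $Z$ be a set of fewer than $\lambda$ vertices of $G'$. Any two vertices of $\Omega\setminus Z$ are joined by a path in $G-F-(Z\cap\Omega)$. Each excursion of this path outside $\Omega$ can be replaced by an edge of $G'-D$ or by a new vertex outside $Z$. Each new vertex has a neighbour in $\Omega\setminus Z$. So $G'-F-Z$ is connected.

Now suppose that $G-F$ is not $\lambda$-connected. It suffices to find $Z'\subseteq\Omega$ with $|Z'|<\lambda$ that separates two vertices of $\Omega\setminus Z'$ in $G-F$. Such a set also separates them in $G'-F$, because the additions only join vertices of a common set $N(J)$.

If some $u\in V(D)$ has fewer than $\lambda$ neighbours in $G-F$, they all lie in $\Theta$ and can serve as $Z'$. So assume that there is no such $u$. Take a cut $Y$ with $|Z_Y|<\lambda$ that is crossed by no edge of $G-F$. An edge of $F$ crosses $Y$, and each of its ends has at least $\lambda$ neighbours in $G-F$ that belong to $\Theta$. Hence $A=\Theta\setminus B_Y$ and $B=\Theta\setminus A_Y$ both have more than $\lambda$ vertices. As $Z_Y$ is an $(A,B)$-weak separator in $G_0$, there is one, $Z'\subseteq\Omega$, with $|Z'|<\lambda$. Each edge of $D\setminus F$ lies inside $A$ or inside $B$, so a shortest path from $A$ to $B$ in $G-F-Z'$ would use none of them. Thus there is no such path, and both $A\setminus Z'$ and $B\setminus Z'$ are non-empty.
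\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Obtain $D$ from Lemma~\ref{lem:unw} or Lemma~\ref{lem:weighted}. If the answer is now known, or $D$ is empty, output a trivial instance. Otherwise compute $G'$ by Lemma~\ref{lem:shrink}. Give the edges of $D$ their original weights and all other edges weight zero, and keep $k$ and $w^*$. The new instance is equivalent to the old one and has the stated number of vertices.

In the weighted case it remains to shorten the numbers. Given $a\in\mathbb Q^r$ and an integer $s\ge1$, the algorithm of Frank and Tardos~\cite{FT} finds in polynomial time a vector $a'\in\mathbb Z^r$ with $\|a'\|_\infty\le2^{4r^3}s^{r(r+2)}$, such that $a\cdot z$ and $a'\cdot z$ have the same sign for all $z\in\mathbb Z^r$ with $\|z\|_1<s$. Apply it with $s=k+2$ to the vector formed by the weights on $D$ and $w^*$. This preserves non-negativity and every comparison of $w(F)$ with $w^*$ for $|F|\le k$. The new numbers have $k^{O(1)}$ bits.
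\end{proof}

\section{Conclusions}

For every fixed $\lambda\ge2$, \WCD{} is solvable in time $2^{O(k)}n^{O(1)}$, which is optimal under ETH, and it has a deterministic polynomial kernel. We have made no attempt to optimize the constant $\mu$.

Two stronger statements remain open. First, the base of our exponential depends on $\lambda$. We could neither prove nor rule out fixed-parameter tractability in $k$ alone when $\lambda$ is part of the input. The corresponding question for vertex-connectivity augmentation is raised in~\cite{KT}. Second, our argument does not cover digraphs, since Lemma~\ref{lem:inner} relies on a cut and its reverse having the same order. Does the weighted problem on digraphs have a single-exponential algorithm for fixed $\lambda$?

\end{document}
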